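\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Hamilton cycles in regular digraphs]{Hamilton cycles in regular digraphs\\ of given connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for large $d$, every strongly well-connected $d$-regular digraph on at most $3d$ vertices is hamiltonian. This settles the corrected form of a conjecture of K\"uhn and Osthus, which Lo, Patel, and Y\i ld\i z verified approximately. For strongly $7$-connected digraphs we raise the bound to $4d$. Both bounds are best possible.
\end{abstract}

\maketitle

\section{Introduction}

Our digraphs have no loops or parallel arcs, but they may contain pairs of opposite arcs. A digraph is \emph{$d$-regular} if all its in-degrees and out-degrees equal $d$. We write $h_t(d)$ for the largest $N$ such that every strongly $t$-connected $d$-regular digraph on at most $N$ vertices is hamiltonian.

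The undirected version of this function has a long history. Jackson~\cite{J} proved that $2$-connected $d$-regular graphs on at most $3d$ vertices are hamiltonian. Bollob\'as~\cite{B} and H\"aggkvist conjectured that for $t$-connected graphs one can replace $3d$ by $(t+1)d$. Jung~\cite{Ju} and Jackson, Li, and Zhu~\cite{JLZ} showed that no fixed connectivity allows one to go beyond $4d$. The remaining case $t=3$ was confirmed for large $d$ by K\"uhn, Lo, Osthus, and Staden, first approximately~\cite{KLOS1} and then exactly~\cite{KLOS2}.

Less is known for digraphs. K\"uhn and Osthus~\cite{KO} conjectured that Jackson's theorem extends to them, i.e.\ that $h_2(d)\ge 3d$. Lo, Patel, and Y\i ld\i z~\cite{LPY1} found a counterexample on $2d+2$ vertices. Together with their later theorem on cycle partitions~\cite{LPY2}, it gives $h_1(d)=h_2(d)=2d+1$ for large $d$. They also showed how the conjecture should be corrected. Call a digraph \emph{strongly well-connected} if for each partition of its vertices into sets $X$ and $Y$, both of size at least two, there are two vertex-disjoint arcs, one from $X$ to $Y$ and one from $Y$ to $X$. Every strongly $3$-connected digraph has this property, and so does the digraph obtained from a $2$-connected graph by replacing each edge with two opposite arcs. It is proved in~\cite{LPY1} that for every $\varepsilon>0$ and large $n$, strongly well-connected $d$-regular digraphs on $n$ vertices with $d\ge(1/3+\varepsilon)n$ are hamiltonian. The exact bound was left open and, as far as we know, nothing better has been established for any fixed connectivity. We obtain the exact bound, as well as a directed counterpart of the theorem of K\"uhn, Lo, Osthus, and Staden.

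\begin{theorem}\label{thm:main}
There exists $d_0$ such that for $d\ge d_0$ a $d$-regular digraph $D$ on $n$ vertices is hamiltonian in each of the following cases:
\begin{enumerate}[label=\upshape(\roman*)]
\item $n\le 3d$ and $D$ is strongly well-connected;
\item $n<4d$ and $D$ is strongly $5$-connected;
\item $n\le 4d$ and $D$ is strongly $7$-connected.
\end{enumerate}
Moreover, for $d\ge d_0$ we have
$$h_3(d)=h_4(d)=3d\qquad\textrm{and}\qquad h_t(d)=4d\quad\textrm{for}\quad 7\le t\le d/2.$$
\end{theorem}

In particular, the conjecture of K\"uhn and Osthus is true for large $d$, and sharp, once $2$-connectivity is replaced by $3$-connectivity. Note also that, unlike for graphs, connectivity four is not enough to get past $3d$. For $t=5,6$ we show only that $h_t(d)\in\{4d-1,4d\}$, and we do not know which value is correct. We make no attempt to estimate $d_0$.

Part of our proof resembles the work of Allen, \L uczak, Polcyn, and Zhang~\cite{ALPZ} on the Ramsey number of an even cycle versus a star. They separate a dense graph into well-connected pieces by deleting a few vertices, and return each deleted vertex to the pieces in which it has many neighbours. A cycle in the resulting auxiliary graph yields the structure they want, while the absence of such a cycle gives an exact bound on the number of vertices. Lemma~\ref{l:count} involves a similar dichotomy, with weights. The pieces themselves are supplied by~\cite{KLOS1} and~\cite{LPY2}, and the use of flows to balance them is due to Gruslys and Letzter~\cite{GL} and to~\cite{LPY2}.

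\section{The upper bounds for $h_t(d)$}\label{sec:upper}

Here we verify that for $d\ge 6$
\begin{equation}\label{eq:upper}
h_4(d)\le 3d\qquad\textrm{and}\qquad h_{\lfloor d/2\rfloor}(d)\le 4d.
\end{equation}

The first example uses the directed $4$-cycle which appears in the counterexample from~\cite{LPY1}. Let $X=P\cup Q\cup\{x_1,x_2,x_3,x_4\}$, where $|P|=|Q|=d-2$, and put
$$A_1=P\cup\{x_1,x_2\},\quad B_1=Q\cup\{x_1,x_2\},\quad A_2=Q\cup\{x_3,x_4\},\quad B_2=P\cup\{x_3,x_4\}.$$
For $i=1,2$ insert all arcs from $A_i$ to $B_i$ other than loops. Next take a complete digraph on a new set $Y\supseteq\{y_1,y_2,y_3,y_4\}$ of $d+1$ vertices, and delete both arcs between $y_1,y_2$ and both arcs between $y_3,y_4$. Finally, add the directed cycles $x_1y_1x_2y_2$ and $x_3y_3x_4y_4$. The resulting digraph $D_1$ is $d$-regular and has $3d+1$ vertices. It is strongly $4$-connected, because $D_1[X]$ and $D_1[Y]$ remain strongly connected after deleting any three vertices, and there are four disjoint arcs between them in each direction.

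Suppose that $D_1$ has a Hamilton cycle $C$. Since $|A_i|=|B_i|$, from each of the two $4$-cycles $C$ takes as many arcs leaving $X$ as entering $X$. It cannot take all four, so it takes either none or two consecutive ones. Hence every maximal run of arcs of $C$ between $X$ and $Y$ has length two. But $C$ has arcs inside $X$ and arcs inside $Y$, so one such run must have odd length, a contradiction.

The second example is a directed version of the graph from~\cite{Ju,JLZ}. Take disjoint sets $S$ and $T$ with $|S|=d$ and $|T|=d-1$, and all arcs between them in both directions. Split $S$ into sets $S_1$, $S_2$ of sizes $\lfloor d/2\rfloor$ and $\lceil d/2\rceil$. For $i=1,2$ add a complete digraph on $d+1$ new vertices, delete from it the arcs of a directed cycle of length $|S_i|$, and match the vertices of this cycle to $S_i$ by pairs of opposite arcs. We get a $d$-regular digraph $D_2$ on $4d+1$ vertices. Deleting fewer than $\lfloor d/2\rfloor$ vertices leaves each of its three parts strongly connected and spares a pair of arcs in each matching, so $D_2$ is strongly $\lfloor d/2\rfloor$-connected. Since $D_2-S$ has $d+1$ components, $D_2$ is not hamiltonian. This proves~\eqref{eq:upper}.

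\section{Hamilton cycles and robust expanders}

In this section we state two results from~\cite{LPY2} and derive from them a criterion for hamiltonicity.

Arcs are called \emph{disjoint} if they have no common vertex. Let $D$ be a digraph on a set $V$. By K\"onig's theorem, if $D$ is strongly $t$-connected and $X$ and $V\setminus X$ both have at least $t$ elements, then there are $t$ disjoint arcs leaving $X$ and $t$ disjoint arcs entering $X$. We use this fact without further comment.

For $A,B\subseteq V$ let $D[A,B]$ be the bipartite graph on disjoint copies of $A$ and $B$ in which $a\in A$ is adjacent to $b\in B$ when $ab$ is an arc. A bipartite graph with classes $A$, $B$ and $N$ vertices is a \emph{robust $(\nu,\tau)$-expander} if for each $S\subseteq A$ with $\tau|A|\le|S|\le(1-\tau)|A|$ at least $|S|+\nu N$ vertices of $B$ have at least $\nu N$ neighbours in $S$. A \emph{split} of $D$ is a pair of partitions
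$$V=A_1\cup\dots\cup A_r=B_1\cup\dots\cup B_r.$$
A vertex from $B_i\cap A_j$ has \emph{type} $ij$. For $i\ne j$, an arc from $A_i$ to $B_j$ is an \emph{$ij$-arc}. We denote the number of $ij$-arcs by $e_{ij}$, and the size of a largest matching in $D[A_i,B_j]$ by $\mu_{ij}$. If $D$ is $d$-regular, then
\begin{equation}\label{eq:reg}
d\,(|A_i|-|B_i|)=\sum_{j\ne i}(e_{ij}-e_{ji}).
\end{equation}

The first result is a part of~\cite[Theorem~3.5]{LPY2}, which in turn rests on the robust partition theorem of~\cite{KLOS1}.

\begin{lemma}\label{l:split}
For every $\tau>0$ and every non-decreasing function $\psi\colon(0,1)\to(0,1)$ there exists $n_0$ with the following property. If $D$ is a $d$-regular digraph on $n\ge n_0$ vertices and $n\le4d$, then there are $\rho\le\nu\le\tau$, with $\rho\le\psi(\nu)$ and $1/n_0\le\psi(\rho)$, and a split of $D$ such that for every $i\in[r]$
\begin{enumerate}[label=\upshape(\roman*)]
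\item $D[A_i,B_i]$ is a robust $(\nu,\tau)$-expander with minimum degree at least $d/r$;
\item $|A_i|,|B_i|\ge d-2\rho n$ and $\big||A_i|-|B_i|\big|\le2\rho n$.\qed
\end{enumerate}
\end{lemma}

The second one is~\cite[Lemma~4.1]{LPY2}, a consequence of a theorem of K\"uhn, Osthus, and Treglown~\cite{KOT}. As usual, $a\ll b$ means that $a$ is sufficiently small in terms of $b$.

\begin{lemma}\label{l:ham}
Let $1/m\ll\nu\le\tau\ll\alpha<1$. Suppose that a digraph $H$ has a split in which, for every $i$, we have $|A_i|=|B_i|\ge m$ and $H[A_i,B_i]$ is a robust $(\nu,\tau)$-expander with minimum degree at least $\alpha|A_i|$. Join $i$ to $j$ whenever $H$ has a vertex of type $ij$. If the resulting graph on $[r]$ is connected, then $H$ is hamiltonian.\qed
\end{lemma}

From now on we set $L=10^4$ and $\gamma=10^{-10}$, and $D$ is a large $d$-regular digraph on $n\le4d$ vertices. We fix a split given by Lemma~\ref{l:split} with
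$$1/n\ll\rho\ll\nu\le\tau\ll\gamma,$$
and call it the \emph{initial} split. Note that $r\le4$, and $r\le3$ if $n\le3d$.

To \emph{relocate} a vertex is to move it from one set $A_i$ to another, or from one set $B_i$ to another. A \emph{plan} consists of a split and of non-negative integers $f_{ij}$, $i\ne j$. We require that the split arises from the initial one by at most $40\rho n$ relocations, that each $D[A_i,B_i]$ has minimum degree at least $\gamma n/2$, that $F=\sum f_{ij}\le40\rho n$, and that
\begin{equation}\label{eq:plan}
|A_i|-|B_i|=\sum_{j\ne i}(f_{ij}-f_{ji})\qquad\textrm{and}\qquad\mu_{ij}\ge Lf_{ij}.
\end{equation}
Thus $f_{ij}$ is the number of $ij$-arcs we intend to use in a Hamilton cycle. Two indices $i\ne j$ are \emph{tied} if there are at least $\gamma n$ vertices of type $ij$, or at least $\gamma n$ of type $ji$.

We shall modify a plan as follows. We start with $Z=\emptyset$ and $f'=f$. A \emph{step from $i$ to $j$} is one of three operations:
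\begin{itemize}
\item adding an $ij$-arc to $Z$;
\item increasing $f'_{ij}$ by one, which is allowed only if $f_{ij}>0$;
\item decreasing a positive $f'_{ji}$ by one.
\end{itemize}
Suppose that in the end the arcs of $Z$ form vertex-disjoint directed paths, and regard each vertex not covered by $Z$ as a further path of length zero. Then $\Gamma(Z,f')$ denotes the graph on $[r]$ in which $i$ is joined to $j$ if they are tied, or $f'_{ij}>0$, or one of these paths starts in $B_i$ and ends in $A_j$.

\begin{lemma}\label{l:tour}
Let $Z$ and $f'$ be obtained from a plan by making steps along at most two directed cycles on $[r]$. If the arcs of $Z$ form vertex-disjoint directed paths and $\Gamma(Z,f')$ is connected, then $D$ is hamiltonian.
\end{lemma}

\begin{proof}
We have $|Z|\le8$ and $f'_{ij}\le f_{ij}+2$. Mark the vertices covered by $Z$, and one vertex of each type which occurs outside $Z$. Thus at most $32$ vertices are marked.

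Now go through the pairs $ij$ with $f'_{ij}>0$ in the order of increasing $f_{ij}$. For each of them choose $f'_{ij}+1$ disjoint $ij$-arcs which avoid all marked and all previously chosen vertices, and such that all their tails lie in one set $B_k$ and all their heads in one set $A_l$. To see that this is possible, note that by~\eqref{eq:plan} for some $k,l$ there is a matching in $D[A_i,B_j]$ which consists of at least $Lf_{ij}/16=625f_{ij}$ such arcs. At any moment we must avoid at most $32+24(f_{ij}+3)\le128f_{ij}$ vertices, and each of them lies on at most two arcs of this matching.

For each pair put one of the chosen arcs aside, and add the remaining $f'_{ij}$ to $Z$. We get a system $Z^*$ of disjoint paths with at most $50\rho n$ arcs. Contract each of its paths to a single vertex, which inherits the incoming arcs and the set $B_i$ of the first vertex of the path, and the outgoing arcs and the set $A_j$ of the last one. Delete the loops and call the resulting digraph $H$.

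The contraction removes from $A_i$ the tails, and from $B_i$ the heads, of the arcs of $Z^*$. Steps along a cycle do not affect the first equation in~\eqref{eq:plan}, provided the arcs of $Z$ are counted together with $f'$. Hence $|A_i|=|B_i|$ in $H$. The graph $H[A_i,B_i]$ differs from the corresponding graph of the initial split by adding or deleting $O(\rho n)$ vertices and deleting a matching. Since $\rho\ll\nu$, it is a robust $(\nu/2,2\tau)$-expander, and its minimum degree is at least $\gamma n/4$.

It remains to check that the graph from Lemma~\ref{l:ham} is connected. Every tie and every edge of $\Gamma(Z,f')$ which comes from a path is witnessed by a vertex of $H$. If $f'_{ij}>0$, then a contracted $ij$-arc is a vertex of type $kl$, while the ends of the arc put aside have types $ki$ and $jl$. So $i$ and $j$ lie in one component. Thus $H$ has a Hamilton cycle, and expanding the paths turns it into a Hamilton cycle of $D$.
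\end{proof}

\section{Proof of the main result}

Both examples from Section~\ref{sec:upper} consist of pieces joined so thinly that a Hamilton cycle has almost no choice in how it passes between them. We first show that this can happen only if $D$ has many vertices: the smaller $n$ is, the larger we can make $F$. A positive $f_{ij}$ lets us treat the $i$th and the $j$th piece as a single one. We then check that two pieces can always be linked in a strongly well-connected digraph, and three in a strongly $5$-connected one. The proof ends with an examination of the few situations in which the number of pieces cannot be reduced in this way.

\begin{lemma}\label{l:count}
There exists a plan for which
$$F\ge\min\{4,\ rd+c-n\},$$
where $c$ is the number of indices tied to no other index.
\end{lemma}

\begin{proof}
We start from the initial split and $f=0$, and change them gradually. Put
$$b_i=|A_i|-|B_i|-\sum_{j\ne i}(f_{ij}-f_{ji}),\qquad b=\sum_i\max\{b_i,0\},$$
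so that initially $b\le8\rho n$. We also keep a counter $s$, initially equal to $b+4$, and maintain the condition
\begin{equation}\label{eq:inv}
\mu_{ij}\ge Lf_{ij}+2Ls\qquad\textrm{whenever}\quad f_{ij}>0.
\end{equation}

At each stage we define an auxiliary digraph on $[r]$. It has up to three arcs from $i$ to $j$, each with a weight and an associated operation.
\begin{itemize}
\item If $\mu_{ij}\ge2Ls$, we call the pair $ij$ \emph{rich} and draw an arc of weight $1$. The operation increases $f_{ij}$ by one.
\item If some vertex of $D[A_i,B_j]$ has degree at least $\gamma n$, we draw an arc of weight $0$. The operation relocates this vertex, from $A_i$ to $A_j$ or from $B_j$ to $B_i$.
\item If $f_{ji}>0$, we draw an arc of weight $-1$. The operation decreases $f_{ji}$ by one.
\end{itemize}
Each operation decreases $b_i$ by one, increases $b_j$ by one, and changes $F$ by the weight of the arc. By~\eqref{eq:inv}, every pair with $f_{ij}>0$ is rich. If there is no arc of non-negative weight from $i$ to $j$, then $D[A_i,B_j]$ has a vertex cover of size less than $2Ls$ and maximum degree less than $\gamma n$, so
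\begin{equation}\label{eq:few}
e_{ij}\le2Ls\gamma n\le8Ls\gamma d.
\end{equation}

A \emph{push} along a directed path or cycle performs the operations of all its arcs and decreases $s$ by one. It relocates at most four vertices, so each $\mu_{ij}$ drops by at most four, and each $f_{ij}$ grows by at most one. Hence a push preserves~\eqref{eq:inv}. We shall push at most $8\rho n+4$ times. Therefore the number of relocations and $F$ never exceed $40\rho n$, and the minimum degree of each $D[A_i,B_i]$ stays above $\gamma n-40\rho n\ge\gamma n/2$.

Suppose that $b=s-4>0$, and let $P$ be the set of indices which can be reached from those with $b_i>0$. We claim that $b_j<0$ for some $j\in P$. Indeed, since no auxiliary arc leaves $P$, we have $f_{ij}=f_{ji}=0$ for all $i\in P$, $j\notin P$. If the claim fails, then $\sum_{i\in P}(|A_i|-|B_i|)=b$, and \eqref{eq:reg} and~\eqref{eq:few} give
$$\frac{sd}{5}\le bd\le\sum_{i\in P,\,j\notin P}e_{ij}\le32Ls\gamma d,$$
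which is false. So we can push along a path from an index with $b_i>0$ to one with $b_j<0$, which decreases both $b$ and $s$ by one. Repeating this we arrive at a plan with $s=4$.

Next, as long as $F<4$ and the auxiliary digraph has a cycle of positive weight, we push along this cycle. Each such push gives a plan with larger $F$. If we reach $F\ge4$ we are done, so assume that $F\le3$, $1\le s\le4$, and no cycle has positive weight.

Let $\phi(i)\in\{0,1,2,3\}$ be the largest weight of a directed path which starts at $i$. Then $\phi(i)-\phi(j)$ is at least the weight of every arc from $i$ to $j$. In particular, $\phi(i)-\phi(j)=1$ whenever $f_{ij}>0$. From~\eqref{eq:reg} and~\eqref{eq:plan} we get
$$\sum_{i\ne j}e_{ij}(\phi(i)-\phi(j))=d\sum_i\phi(i)(|A_i|-|B_i|)=d\sum_{i\ne j}f_{ij}(\phi(i)-\phi(j))=Fd.$$
On the left, a rich pair contributes at least $e_{ij}$, and a term can be negative only if \eqref{eq:few} holds for it. Consequently,
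\begin{equation}\label{eq:rich}
\sum_{ij\textrm{ rich}}e_{ij}\le Fd+12\cdot3\cdot32L\gamma d\le(F+0.1)d.
\end{equation}

For each pair $ij$ which is not rich, take a vertex cover of $D[A_i,B_j]$ of size less than $8L$. Let $U$ and $U'$ consist of the vertices used by these covers on the side of the sets $A_i$ and of the sets $B_j$, respectively. Then $|U|+|U'|\le96L$. Put $a_i=|A_i\setminus U|$. If $i$ is tied to no other index, set $c_i=1$ and $B_i'=(A_i\cap B_i)\setminus(U\cup U')$. Otherwise set $c_i=0$ and $B_i'=B_i\setminus U'$. In both cases
$$|B_i'|\ge d-42\rho n-3\gamma n-96L\ge(1-13\gamma)d.$$
As $D$ has no loops, a vertex $v\in B_i'$ has at most $a_i-c_i$ in-neighbours in $A_i\setminus U$. Every other arc which enters $v$ either starts in $U$ or is counted in~\eqref{eq:rich}. Hence
$$(1-13\gamma)d\sum_i\max\{d+c_i-a_i,0\}\le(|U|+F+0.1)d.$$
The sum on the left is an integer and $|U|+F\le96L+3$, so this sum is at most $|U|+F$. Since $\sum_ia_i=n-|U|$, we obtain $rd+c-n\le F$.
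\end{proof}

Let us fix a plan given by Lemma~\ref{l:count} and write $g_{ij}=f_{ij}+f_{ji}$. A \emph{transfer} from $i$ to $j$ is a sequence of steps along a path from $i$ to $j$ which change only $f'$. We say that $I\subseteq[r]$ is \emph{$q$-flexible} if any $q$ or fewer transfers with prescribed ends in $I$ can be made within $I$ so that, afterwards, $I$ lies in one component of the graph formed by all ties and by the pairs from $I$ with $f'_{ij}>0$. A single index is $2$-flexible. Moreover, for $q=1,2$,
\begin{equation}\label{eq:flex}
\parbox{0.82\textwidth}{$\{i,j\}$ is $q$-flexible if $g_{ij}\ge q+1$, and also if $g_{ij}\ge q$ and $i$, $j$ are connected by a path of ties.}
\end{equation}
Indeed, to make a transfer from $i$ to $j$ we increase $f'_{ij}$ if $f_{ij}>0$, and decrease $f'_{ji}$ otherwise.

Suppose that $[r]$ is partitioned into flexible sets, which we call \emph{cells}. Merging the sets $A_i$ and the sets $B_i$ within each cell, and adding up the numbers $e_{ij}$ and $f_{ij}$ accordingly, preserves~\eqref{eq:reg} and the first equation in~\eqref{eq:plan}. Steps along a cycle of cells can be completed to steps along a cycle on $[r]$ by at most one transfer in each cell. Thus we may apply Lemma~\ref{l:tour} with cells in place of indices, as long as a cell which lies on $q$ of our cycles is $q$-flexible. Two cells $I$, $J$ are \emph{joined} if $f_{IJ}+f_{JI}>0$ or there is a vertex of type $IJ$ or $JI$. If $I$ is joined to no other cell, then $A_I=B_I$.

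\begin{lemma}\label{l:two}
If $D$ is strongly well-connected and $[r]$ can be partitioned into at most two $1$-flexible cells, then $D$ is hamiltonian.
\end{lemma}

\begin{proof}
If there is just one cell, or the two cells are joined, we apply Lemma~\ref{l:tour} without making any steps. Otherwise the cells correspond to a partition of $V$, and we take for $Z$ two disjoint arcs which cross it in opposite directions.
\end{proof}

\begin{lemma}\label{l:three}
Let $D$ be strongly $5$-connected, and let $[r]$ be partitioned into three $1$-flexible cells. If some two cells are joined, or all of them are $2$-flexible, then $D$ is hamiltonian.
\end{lemma}

\begin{proof}
In this proof the indices $1,2,3$ refer to the cells.

Assume first that no two cells are joined, and put $X_i=A_i=B_i$. By Lemma~\ref{l:tour}, it is enough to find disjoint arcs which correspond to a directed triangle of cells, or to two different $2$-cycles of cells. Call a pair $ij$ \emph{big} if there are three disjoint $ij$-arcs. If two pairs of a directed triangle are big and the third one has $e_{ij}>0$, then we can choose the three arcs greedily, starting with the third pair. So suppose that there is no such triangle. By $5$-connectivity, each cell is the first element of a big pair and the second element of a big pair. Hence we may assume that $13$, $31$, $23$, and $32$ are big, and then $e_{12}=e_{21}=0$. Consequently, each of these four pairs has five disjoint arcs. We choose disjoint arcs for $13$, $31$, $23$, $32$ greedily in this order. At most four of the five candidates are excluded at each step.

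Assume now that cells $1$ and $2$ are joined. If cell $3$ is joined to one of them, then no steps are needed, so let $X=A_3=B_3$ and $f_{i3}=f_{3i}=0$ for $i=1,2$. By~\eqref{eq:plan},
\begin{equation}\label{eq:both}
|B_1\cap A_2|+f_{12}=|B_2\cap A_1|+f_{21}>0.
\end{equation}
Among five disjoint arcs which leave $X$, three have their heads in the same set, say $B_1$. Denote them by $u_kv_k$, $k=1,2,3$.

Suppose that there is a $13$-arc $wx$. We put into $Z$ this arc and an arc $u_kv_k$ disjoint from it. Then cell $3$ has a neighbour in $\Gamma(Z,f')$, and we only need to keep cells $1$ and $2$ adjacent. If $w\in B_1$, any such $k$ will do, because $Z$ covers no vertex of type $21$ and we can use~\eqref{eq:both}. If $w\in B_2$, then at least two of the arcs $u_kv_k$ avoid $wx$. If one of them has $v_k\in A_1$, we take it, and $Z$ covers no vertex of type $12$. Otherwise we take either of the two, and the head of the other is an uncovered vertex of type $12$.

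Finally, let $e_{13}=0$, so that there are five disjoint $23$-arcs $wx$. Since $e_{31}>0$, from~\eqref{eq:reg} and~\eqref{eq:plan} for cell $1$ we infer that $e_{12}>0$ or $f_{21}>0$. Thus we can make a step from $1$ to $2$. If it adds an arc to $Z$, this arc meets at most one of the arcs $u_kv_k$ and at most one of the five $23$-arcs. We may therefore assume that $u_1v_1$, $u_2v_2$, and four of the $23$-arcs avoid it. We complete the triangle of cells as follows.

If $v_1,v_2\in A_2$, we take $u_1v_1$ and a $23$-arc which avoids $u_1$, $v_1$, and $v_2$. Then $v_2$ is an uncovered vertex of type $12$, so $\Gamma(Z,f')$ is connected. Otherwise let, say, $v_1\in A_1$. We take $u_1v_1$, which makes cells $3$ and $1$ adjacent, and note that at least three of the four $23$-arcs avoid it. If one of them has its tail in $B_2$, we take this arc, and it makes cells $2$ and $3$ adjacent. If not, we take any of them, and the tail of another one is an uncovered vertex of type $12$. In each case Lemma~\ref{l:tour} applies.
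\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of~\eqref{eq:upper}, it is enough to prove (i)--(iii). Suppose that $D$ satisfies one of these assumptions but is not hamiltonian. Then $r\ge3$ by Lemma~\ref{l:two}. Let $\Gamma_0$ be the graph on $[r]$ formed by the ties and the pairs with $g_{ij}>0$. By Lemma~\ref{l:tour}, it is disconnected.

In case (i) we have $r=3$, so we may assume that $\Gamma_0$ has no edge other than $\{1,2\}$. Lemma~\ref{l:count} gives $g_{12}=F\ge c$. If $1$ and $2$ are tied then $c=1$, and otherwise $c=3$. Either way $\{1,2\}$ is $1$-flexible by~\eqref{eq:flex}, which contradicts Lemma~\ref{l:two}.

Let us turn to (ii) and (iii). Lemma~\ref{l:three} shows that $r=4$, and Lemma~\ref{l:count} gives $F\ge c$. Lemma~\ref{l:three} also implies that
\begin{equation}\label{eq:star}
\parbox{0.82\textwidth}{no pair of indices is $2$-flexible, and if a pair is $1$-flexible, then no other pair is an edge of $\Gamma_0$.}
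\end{equation}
We consider three cases, according to the number of components of the graph of ties.

\smallskip
\noindent\emph{Case 1: there are no ties.}
Then $F\ge4$, while $g_{ij}\le2$ for all pairs by \eqref{eq:flex} and~\eqref{eq:star}. The disconnected graph $\Gamma_0$ has at most three edges. So some pair has $g_{ij}=2$ and is $1$-flexible, and some other pair is an edge of $\Gamma_0$. This contradicts~\eqref{eq:star}.

\smallskip
\noindent\emph{Case 2: there is exactly one tie, say $\{1,2\}$.}
Then $F\ge2$. By \eqref{eq:flex} and~\eqref{eq:star}, all pairs have $g_{ij}\le1$ and $g_{12}=0$. Since $\Gamma_0$ is disconnected, we may assume that $g_{13}=g_{23}=1$ and all the other $g_{ij}$ vanish. Furthermore $A_4=B_4$, as otherwise $\Gamma(\emptyset,f)$ is connected. Denote this set by $X_4$.

If $f_{13}=f_{23}=1$ or $f_{31}=f_{32}=1$, then every transfer within $\{1,2,3\}$ can be made so that one of these two numbers stays positive. Then $\{1,2,3\}$ is $1$-flexible, contrary to Lemma~\ref{l:two}. So, by symmetry, let $f_{13}=f_{32}=1$. Now every transfer within $\{1,2,3\}$, except the one from $2$ to $1$, leaves $f'_{13}$ or $f'_{32}$ positive. We draw three conclusions from Lemma~\ref{l:tour}.

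First, take a $4j$-arc and an $i4$-arc which are disjoint, and make a transfer from $j$ to $i$. This gives a Hamilton cycle unless $j=2$ and $i=1$. Since every arc which leaves or enters $X_4$ avoids one of five disjoint arcs in the opposite direction, we get
$$e_{41}=e_{43}=e_{24}=e_{34}=0.$$
In particular, for any two vertices outside $X_4$ we can greedily find a $42$-arc and a $14$-arc which avoid these vertices and each other.

Second, $e_{21}=e_{23}=e_{31}=0$. Indeed, otherwise we could go from $2$ to $1$ using a $21$-arc, or a $23$-arc and a transfer from $3$ to $1$, or a transfer from $2$ to $3$ and a $31$-arc. Each time $f'_{13}$ or $f'_{32}$ stays positive, and we close the cycle with a $14$-arc and a $42$-arc as above.

Third, $A_3=B_3$. Indeed, a vertex which lies in just one of these sets makes $3$ adjacent to $1$ or $2$. We could then make the transfer from $2$ to $1$ and close the cycle with arcs which avoid this vertex. Put $X_3=A_3=B_3$.

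Now all in-neighbours of $B_1$ lie in $A_1$, so $|A_1|\ge d$. All out-neighbours of $A_2$ lie in $B_2$, so $|A_2|=|B_2|-1\ge d-1$. By~\eqref{eq:reg} we have $e_{12}+e_{32}+e_{42}=d$, where $e_{32}$ and $e_{42}$ are positive and count all arcs which leave $X_3$ and $X_4$, respectively. Hence fewer than $d$ arcs leave each of these two sets. On the other hand, at least $|X|(d+1-|X|)\ge d$ arcs leave every non-empty set $X$ of at most $d$ vertices. Therefore
$$n=|A_1|+|A_2|+|X_3|+|X_4|\ge d+(d-1)+2(d+1)=4d+1,$$
a contradiction.

\smallskip
\noindent\emph{Case 3: the graph of ties has two components.}
Then there are at least two ties. A pair with $g_{ij}>0$ would lie within one component, because $\Gamma_0$ is disconnected. It would then be $1$-flexible, contrary to~\eqref{eq:star}. Hence $F=0$, and Lemma~\ref{l:count} yields $c=0$ and $n=4d$. This proves (ii).

So $D$ is strongly $7$-connected, and we may assume that the ties are $\{1,2\}$ and $\{3,4\}$. Since $\Gamma(\emptyset,f)$ is disconnected, the set $X=A_1\cup A_2$ is equal to $B_1\cup B_2$. Put $Y=V\setminus X$. Let $R$ be the multidigraph on $[4]$ whose arcs from $i$ to $j$ are the $ij$-arcs of $D$. By \eqref{eq:reg} and~\eqref{eq:plan}, each vertex of $R$ has equal in-degree and out-degree, so $R$ decomposes into directed cycles. The arcs of $D$ which form a directed cycle of $R$ have distinct tails and distinct heads. Call such a set of arcs \emph{good} if it contains no directed cycle of $D$ and one of its maximal paths has one end in $X$ and the other in $Y$. By Lemma~\ref{l:tour}, there are no good sets. In particular,
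\begin{equation}\label{eq:meet}
\textrm{for $i\in\{1,2\}$ and $j\in\{3,4\}$, every $ij$-arc meets every $ji$-arc.}
\end{equation}

We claim that for such $i,j$ there are neither three disjoint $ij$-arcs nor three disjoint $ji$-arcs. By symmetry, it is enough to exclude three disjoint $13$-arcs. If they exist, then $R$ contains three arc-disjoint paths from $3$ to $1$. We first find a path from $3$ to $1$ in $R$ whose set of arcs $Z_0$ contains no directed cycle of $D$. A path with a vertex sequence other than $3,2,4,1$ has one arc between $X$ and $Y$ and at most one arc inside each of them, so it will do. If all three paths are of the form $3,2,4,1$, we take a $24$-arc, and then a $32$-arc and a $41$-arc neither of which is opposite to it.

There are two possibilities. The first is that exactly one maximal path of $Z_0$ leads from $Y$ to $X$. Then one of the three $13$-arcs extends it at neither end, and adding this arc to $Z_0$ gives a good set. The second is that $Z_0$ consists of a $32$-arc, a $24$-arc, and a $41$-arc which are pairwise disjoint. Then we add a $13$-arc which is opposite to none of them. No cycle is created and the $24$-arc remains a maximal path, so again we get a good set. This proves the claim.

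Finally, take seven disjoint arcs from $X$ to $Y$. By the claim and by symmetry, we may assume that two of them are $13$-arcs, two are $24$-arcs, and the other three are $14$-arcs or $23$-arcs. There are also seven disjoint arcs from $Y$ to $X$, so the claim shows that there exist a $32$-arc and a $41$-arc. These two arcs are disjoint. By~\eqref{eq:meet}, three of their four ends lie on our $14$-arcs and $23$-arcs. Hence they avoid one of our $13$-arcs and one of our $24$-arcs. The four disjoint arcs obtained in this way form a good set. This contradiction proves (iii) and completes the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
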